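\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\rd}{\mathrm{red}}
\newcommand{\bl}{\mathrm{blue}}
\newcommand{\gr}{\mathrm{green}}

\title[Exact Ramsey numbers with few colour changes]{Exact three-colour Ramsey numbers for paths and cycles with few colour changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_q^k(G)$ be the least $N$ such that every $q$-edge-colouring of $K_N$ contains a copy of $G$ in which at most $k$ vertices meet edges of different colours. Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz found $R_3^1(P_n)$ up to an additive constant and $R_3^2(C_n)$ asymptotically for even $n$, and they asked about odd cycles. We prove that $R_3^1(P_n)=\lfloor 3n/2\rfloor-1$ and $R_3^2(P_n)=n$ for all $n\ge2$. For all large $n$, odd or even, we prove that $R_3^2(C_n)=3\lceil n/2\rceil-1$, and we also find $R_3^3(C_n)$. This determines $R_3^k$ of long paths and cycles for every $k$.
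\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R_q(G)$ is the least $N$ for which every $q$-edge-colouring of $K_N$ contains a monochromatic copy of $G$. Gerencs\'er and Gy\'arf\'as \cite{GG} proved that $R_2(P_n)=\lfloor 3n/2\rfloor-1$. With three colours, the Ramsey numbers of paths \cite{GRSS}, even cycles \cite{BS} and odd cycles \cite{KSS} are known for large $n$. They are about $2n$, $2n$ and $4n$, respectively.

Far fewer vertices suffice if the colour is allowed to change. A \emph{colour change} of an edge-coloured graph is a vertex incident with edges of different colours.

\begin{proposition}[Gerencs\'er, Gy\'arf\'as \cite{GG}]\label{prop:GG}
Every $2$-edge-coloured complete graph has a Hamilton path with at most one colour change.
\end{proposition}

Gy\'arf\'as \cite{Gy89} conjectured that every $q$-edge-coloured complete graph has a vertex partition into $q$ monochromatic paths. Pokrovskiy \cite{Pok} proved this for $q=3$. It was recently disproved for large $q$ by Li and Wang \cite{LW}, and for $q=4$ by Liu and Wu \cite{LiuWu}.

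Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz \cite{ABC} defined $R_q^k(G)$ as the least $N$ such that every $q$-edge-colouring of $K_N$ contains a copy of $G$ with at most $k$ colour changes. Their bounds are, to our knowledge, the best available.

\begin{theorem}[\cite{ABC}]
For large $n$ we have $\lfloor 3n/2\rfloor-1\le R_3^1(P_n)\le3\lceil n/2\rceil+2$, and $R_3^1(P_n)\le 3n/2$ if $4\mid n$. For even $n$ we have $R_3^2(C_n)=(3/2+o(1))n$.
\end{theorem}

They asked for the behaviour of $R_3^2(C_n)$ for odd $n$, and for an $O(1)$ error term for even $n$. They also conjectured that $R_q^{q-1}(P_n)=n$, which would imply the conjecture of Gy\'arf\'as. We determine the three-colour numbers exactly. For paths there is no restriction on $n$.

\begin{theorem}\label{thm:path}
For every $n\ge2$ we have $R_3^1(P_n)=\lfloor 3n/2\rfloor-1$, and $R_3^k(P_n)=n$ for all $k\ge2$.
\end{theorem}

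Thus $R_3^1(P_n)=R_2(P_n)$, and the conjecture of \cite{ABC} on paths is true for $q=3$. This strengthens Pokrovskiy's theorem, since the three paths can be chosen to follow one another along a Hamilton path. By \cite{LiuWu}, the conjecture is false for $q=4$.

\begin{theorem}\label{thm:cycle}
For every sufficiently large $n$ we have
\[
R_3^2(C_n)=3\Big\lceil\frac n2\Big\rceil-1
\qquad\text{and}\qquad
R_3^3(C_n)=\begin{cases}3n/2-1&\text{if $n$ is even,}\\ \lfloor(4n-1)/3\rfloor&\text{if $n$ is odd.}\end{cases}
\]
Moreover, $R_3^k(C_n)=n$ for all $k\ge4$ and $n\ge3$.
\end{theorem}

A cycle cannot have exactly one colour change, so all remaining cases are ordinary Ramsey numbers. Note that with three changes, odd cycles are easier to find than even ones.

The proof of Theorem~\ref{thm:path} is elementary. It builds on the method of \cite{Pok}, and one case uses an averaging argument from \cite{ABC}. The proof of Theorem~\ref{thm:cycle} combines the connected matching method of \L uczak \cite{Lu} with a stability analysis, in which a second extremal colouring appears.

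\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the tools we need, and Section~\ref{sec:lower} the lower bounds. The upper bounds are proved in Section~\ref{sec:paths} for paths and in Section~\ref{sec:cycles} for cycles. We end with two problems.

\medskip\noindent\textbf{Notation.}
A \emph{colouring} is a colouring of the edges of a complete graph with red, blue and green, and $V$ is its vertex set. A \emph{component} is a connected component of one colour class. We write $E(S,T)$ for the set of edges between $S$ and $T$. The sizes of sets named $A,B,C,D,W,X,Y,Z$ are denoted by the corresponding lower-case letters.

The graphs $P_n$ and $C_n$ have $n$ vertices. Paths may be single vertices or empty. An \emph{$(\alpha,\beta)$-path} consists of a segment of colour $\alpha$ followed by a segment of colour $\beta$, and $(\alpha,\beta,\gamma)$-paths are defined likewise. Segments may have no edges. An $(\alpha,\beta,\gamma)$-path with distinct $\alpha,\beta,\gamma$ is a \emph{tricolour path}. As in \cite{ABC}, a path is \emph{good} if it has at most one colour change, and a cycle is \emph{good} if it has at most two.

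Joining the ends of a path creates at most two changes. In particular, a monochromatic $P_n$ yields a good $C_n$. Also, two disjoint cycles in one component lie on a common monochromatic path, in the sense that the path contains all their vertices.

\section{Preliminaries}\label{sec:prelim}

The following two kinds of colouring are central in \cite{Pok}.

\begin{definition}
A colouring is \emph{$4$-partite} if $V$ has a partition into nonempty \emph{classes} $A,B,C,D$ such that $E(A,B)\cup E(C,D)$ is red, $E(A,C)\cup E(B,D)$ is blue, and $E(A,D)\cup E(B,C)$ is green. We write $\chi(X,Y)$ for the colour between the classes $X$ and $Y$.

A blue--green colouring of $E(S,T)$ is \emph{split} if there are partitions $S=S_1\cup S_2$ and $T=T_1\cup T_2$ into nonempty sets such that $E(S_i,T_j)$ is blue for $i=j$ and green for $i\neq j$.
\end{definition}

Permuting the classes only permutes the colours, so we may assume $a\ge b\ge c\ge d$ when convenient.

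\begin{theorem}[Theorem 1.8 in \cite{Pok}]\label{thm:pok}
If $|S|=|T|$ and $E(S,T)$ is coloured blue and green but is not split, then this bipartite graph has a vertex partition into a blue path and a green path.
\end{theorem}

The next lemma is well known, and we include its short proof.

\begin{lemma}\label{lem:comp}
Suppose that no colour class of a colouring is connected and spanning. Then either
\begin{enumerate}
\item[(a)] the colouring is $4$-partite, or
\item[(b)] there are disjoint nonempty sets $A,B,C$ with $E(A,B)$ red, $E(A,C)$ blue and $E(B,C)$ green, such that each of $V\setminus A$, $V\setminus B$, $V\setminus C$ is the vertex set of a component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of a largest component, say a green one, and take $v\notin K$. Let $K'$ and $K''$ be the vertex sets of the red and blue components containing $v$. Then $K\subset K'\cup K''$. By maximality, $B=K\setminus K''$ and $C=K\setminus K'$ are nonempty. A vertex of $K'\setminus K$ sends blue edges to $C$, so it lies in $K''$, and symmetrically $K''\setminus K\subset K'$. Put $A=(K'\cap K'')\setminus K$. The edges between $A,B,C$ have the colours stated in (b).

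Every other vertex lies in all or in none of $K,K',K''$. These two kinds cannot both occur, as no colour is available for an edge between them. If the second kind occurs, it forms the class $D$ of a $4$-partite colouring. Otherwise (b) holds.
\end{proof}

For a graph $H$, let $\nu(H)$ be the largest number of vertices covered by disjoint edges and odd cycles of $H$. A \emph{cover} of $H$ is a function $f\colon V(H)\to\{0,1,2\}$ with $f(u)+f(v)\ge2$ for every edge $uv$. The minimum of $\sum_v f(v)$ over all covers equals $\nu(H)$; see \cite[Chapter 6]{LP}.

\begin{theorem}[Cockayne, Lorimer \cite{CL}]\label{thm:CL}
If the largest matchings in the three colour classes of $K_N$ have $m_1\ge m_2\ge m_3$ edges, then $N\le 2m_1+m_2+m_3+1$.
\end{theorem}

We use the multicolour regularity lemma and the basic properties of regular pairs (see \cite{KS}), together with the following form of \cite[Lemma 10]{BS}.

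\begin{lemma}\label{lem:pair}
Let $0<\rho,\xi<1$, let $\varepsilon$ be sufficiently small and let $L$ be sufficiently large. In an $\varepsilon$-regular pair with parts of size $L$ and density at least $\rho/4$, any two vertices on opposite sides with degrees at least $\rho L/5$ are joined by a path with $2\ell+1$ edges, for every $1\le\ell\le(1-\xi)L$.
\end{lemma}

\section{The Lower Bound Constructions}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:path} and~\ref{thm:cycle}]
The bound $R_3^k(G)\ge|V(G)|$ is trivial. For the others we use $4$-partite colourings. In these, a monochromatic segment with ends in different classes $X,Y$ has colour $\chi(X,Y)$ and stays in $X\cup Y$. The segments of a cycle with at most three changes have distinct colours. Hence a good path, or a cycle with at most three changes, is of one of two kinds.
\begin{enumerate}
\item[(S)] All its changes lie in one class $X$. (If it is monochromatic, let $X$ be any class that it meets, other than $D$ if possible.) Each of its edges that misses $X$ lies inside a class $Y$ and has colour $\chi(X,Y)$. If it is good, then it meets at most three classes.
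\item[(T)] It is a cycle with three changes in three different classes, and it lies within these classes.
\end{enumerate}

The first colouring is that of \cite{ABC}. Let $a=b=c=s$ and $d\in\{1,2\}$, and give all edges inside $Y\in\{A,B,C\}$ the colour $\chi(Y,D)$. A good path with $X=D$ has at most $2s+d$ vertices. So does one with $X\ne D$, because at most $d-1$ of its edges miss $X$. Taking $s=\lfloor n/2\rfloor-1$ and $d=n-1-2s$ gives $R_3^1(P_n)\ge\lfloor3n/2\rfloor-1$ for $n\ge4$. For $n\in\{2,3\}$ this bound is trivial.

Now take $s=\lceil n/2\rceil-1$ and $d=1$, so that there are $3\lceil n/2\rceil-2$ vertices. A cycle of kind (S) has $X\neq D$, and all its edges meet $X$. Its length is thus at most $2s<n$, and there is no good $C_n$. Suppose that $n$ is even. A cycle of kind (T) that meets $D$ has at most $2s+1<n$ vertices. One that lies in $A\cup B\cup C$ has odd length, since each of its three segments alternates between two classes and has odd length. Hence $R_3^3(C_n)\ge3n/2-1$ for even $n$.

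The second colouring is of a type attributed to Heinrich (see \cite{survey}). Let $a+b+c=n-1$ with $a\ge b\ge c\ge a-1$, let $d=c$, and colour all edges inside classes red. There are $\lfloor(4n-1)/3\rfloor-1$ vertices. A $C_n$ meets all four classes, so if it has at most three changes, then it is of kind (S) and has a red segment. Let $Y$ be the class with $\chi(X,Y)$ red. Every vertex of the cycle outside $X\cup Y$ has both neighbours in $X$. Because of the red segment, there are at most $x-1$ such vertices. The length is therefore at most $x+y+x-1\le a+b+c<n$, a contradiction.
\end{proof}

\section{Proof of the Upper Bounds for Paths}\label{sec:paths}

We first show that a colouring which is not $4$-partite has a tricolour Hamilton path. We then deduce Theorem~\ref{thm:path} for such colourings, and treat $4$-partite colourings separately.

Call a vertex set \emph{flexible} if it is empty, or if it is spanned by a $(\bl,\gr)$-path and by a $(\gr,\bl)$-path with the same first vertex. A set spanned by a blue path, a green path, or a good cycle without red edges is flexible.

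\begin{lemma}\label{lem:flex}
Let $S,T$ be disjoint sets of equal size with no red edge between them.
\begin{enumerate}
\item[(i)] If $E(S,T)$ is not split, then $S\cup T$ is flexible.
\item[(ii)] If $E(S,T)$ is split and $v\notin S\cup T$ has no red edge to $S\cup T$, then $S\cup T\cup\{v\}$ is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the two paths from Theorem~\ref{thm:pok}. Unless $S\cup T$ is spanned by a monochromatic path, two edges of $E(S,T)$ join their ends into a good cycle.

For (ii), if $v$ has no blue edge to some $S_i\cup T_i$, then it has green edges to both $S_1\cup T_2$ and $S_2\cup T_1$. By the symmetry of the colours, we may therefore assume that $v$ has blue neighbours in both $S_1\cup T_1$ and $S_2\cup T_2$. We may also assume that $e=|S_1|-|T_1|=|T_2|-|S_2|\ge0$.

From the first neighbour, take an alternating blue path with $|T_1|$ vertices in each of $S_1,T_1$. From the second, take one with $|S_2|$ vertices in each of $S_2,T_2$. Together with $v$ they form a blue path $Q$, with ends $q_1\in S_1\cup T_1$ and $q_2\in S_2\cup T_2$. If $e=0$, we are done. Otherwise the remaining vertices form an alternating green path $Q'$ from some $t\in T_2$ to some $s\in S_1$.

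If exactly one of $q_1,q_2$ lies in $S$, then $Q$ and $Q'$ join into a good cycle. If not, we may assume by symmetry that both lie in $S$. Then $Q$ followed by $Q'$ is a $(\bl,\gr)$-path from $q_1\in S_1$ to $s\in S_1$. Exchanging these two vertices and reversing the path gives a $(\gr,\bl)$-path that starts at $q_1$.
\end{proof}

In a $4$-partite colouring, let $p(X,Y)$ be the least number of paths of colour $\chi(X,Y)$ that partition $X$. The following theorem strengthens \cite[Theorem 3.2]{Pok}, which gives three disjoint paths of different colours. The balancing step in its proof is the depth-first search argument used there.

\begin{theorem}\label{thm:structure}
A colouring with no tricolour Hamilton path is $4$-partite, and every ordering $(W,X,Y,Z)$ of its classes satisfies $x\le p(Y,X)+z+w-2$. In particular, $a\le b+c+d-2$.
\end{theorem}

\begin{proof}
A \emph{triple} $(P,S,T)$ is a partition of $V$ into a red path $P$ and two sets $S,T$ with no red edge between them. It is \emph{balanced} if $|S|=|T|$. Any triple with $|S|\le|T|$ can be turned into a balanced one in which $S$ has only grown and $T$ has only shrunk. Indeed, while $|S|<|T|$, we extend $P$ at its last vertex by a vertex of $T$ if we can (starting anywhere in $T$ if $P$ is empty), and otherwise move the last vertex of $P$ to $S$. Each step lowers $|T|-|S|$ by one.

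A red path followed by a flexible set yields a tricolour path, whatever the colour of the joining edge. So Lemma~\ref{lem:flex} gives:
\begin{enumerate}
\item[$(*)$] In every balanced triple, $E(S,T)$ is split, and the last vertex of $P$, if there is one, has a red neighbour in $S\cup T$.
\end{enumerate}

Choose a balanced triple with $|S|$ minimum. We claim that $E(S,V\setminus S)$ has no red edge and is split. This is clear if $P$ is empty. Otherwise, we may assume that the last vertex of $P$ has a red neighbour $t\in T$. The first vertex $u$ of $P$ has no red neighbour in $S$, or we could extend $P$ at both ends and decrease $|S|$. So appending $t$ to $P$ and moving $u$ to $T$ gives a balanced triple with the same set $S$. Its last vertex $t$ has no red edge to $S$, so by $(*)$ it has a red neighbour in the new set $T$, and we can repeat the step.

After $|P|$ steps, every vertex outside $S$ has been in $T$. Two consecutive sets $T$ share a vertex, since $|T|\ge2$, so they induce the same partition $\{S_1,S_2\}$ of $S$. This proves the claim. Let $V\setminus S=T_1\cup T_2$ be the corresponding partition.

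In particular, the red class is disconnected. By symmetry, so are the blue and green classes. A blue or green edge in $E(S_1,S_2)\cup E(T_1,T_2)$ would make that colour connected. So all these edges are red, and the colouring is $4$-partite.

Finally, suppose that $x\ge p(Y,X)+z+w-1$, where $\chi(X,Y)$ is red, say. Using $p(Y,X)-1$ vertices of $X$, we obtain a red path $P$ covering $Y$. Balancing $(P,Z\cup W,X\setminus P)$ gives a triple with $Z\subset S$ and $T\subset X$. A vertex of $Z$ sends only one colour to $T$, contradicting $(*)$.
\end{proof}

A \emph{spider} consists of three monochromatic paths of different colours that have the same first vertex and are otherwise disjoint. A \emph{pinwheel} consists of three disjoint paths $Q_1,Q_2,Q_3$, of different colours $\alpha_1,\alpha_2,\alpha_3$ and with first vertices $v_1,v_2,v_3$, such that $v_{i-1}v_i$ has colour $\alpha_i$ (indices modulo $3$). Let $g_\alpha$ be the largest number of vertices of a good path with no edge of colour $\alpha$.

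\begin{lemma}\label{lem:zip}
If a colouring of $K_N$ has a tricolour Hamilton path, then it has a spanning spider or a spanning pinwheel, and $g_{\rd}+g_{\bl}+g_{\gr}\ge2N+1$.
\end{lemma}

\begin{proof}
Suppose that there is no spanning spider. In particular, there is no good Hamilton path. A \emph{configuration} $(S,P,Q)$ consists of three monochromatic paths of different colours that cover $V$, where $S$ ends with an edge $uv$ (with $v$ last), $P$ starts at $u$, $Q$ starts at $v$, and the paths are otherwise disjoint.

A configuration exists. Let $u$ be the first change of the tricolour path and $v$ its last vertex. Let $Q$ be the third segment, read from $v$ and stopped just before the second change. The edge $uv$ does not have the colour of $Q$, as that would give a spider. So it extends one of the first two segments to a path $S$, and the other segment serves as $P$.

Choose a configuration with $S$ longest, say with $S$ green, $P$ red and $Q$ blue. The path $P$ has a second vertex $u'$, as there is no good Hamilton path. If $vu'$ were green, then $(S+u',Q,P-u)$ would be a configuration with a longer first path. If it were red, there would be a spanning spider at $v$. So it is blue, and $P-u$, $Q$ and the reverse of $S-v$ form a spanning pinwheel.

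The three pairs of paths in a spanning spider are good paths with $2N+1$ vertices in total. In a spanning pinwheel, each pair $Q_i,Q_j$ is joined into a good path by $v_iv_j$, which gives a total of $2N$. To gain one more vertex, let $q$ be the last vertex of $Q_1$. If $qv_2$ has colour $\alpha_1$, append $v_2$ to the good path on $Q_3\cup Q_1$. If it has colour $\alpha_2$, replace the path on $Q_1\cup Q_2$ by $v_3Q_1Q_2$. If it has colour $\alpha_3$, replace the path on $Q_1\cup Q_3$ by $Q_1v_2Q_3$.
\end{proof}

In $4$-partite colourings we also need Hamilton paths whose first and last segments have the same colour.

\begin{lemma}\label{lem:zigzag}
Let $(W,X,Y,Z)$ be an ordering of the classes of a $4$-partite colouring, and put $\alpha=\chi(W,X)=\chi(Y,Z)$ and $\beta=\chi(X,Y)$. Let $p(Z,Y)\le j\le\min\{y,z\}$ and $\Delta=x-w-y+j\ge0$. Suppose that $X$ contains an $(\alpha,\beta)$-path and a disjoint path of colour $\alpha$ with at least $\Delta-1$ edges in total. Then there is a Hamilton $(\alpha,\beta,\alpha)$-path.
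\end{lemma}

\begin{proof}
Partition $Z$ into $j$ paths of colour $\alpha$. With $j$ vertices of $Y$, join them into a path $Q$ of colour $\alpha$ that starts in $Y$. Shorten the two paths in $X$ so that they have $\max\{\Delta-1,0\}$ edges in total. Together with single vertices, they partition $X$ into $w+y-j+1$ pieces, or into $w+y-j$ single vertices if $\Delta=0$.

Begin with the piece of colour $\alpha$, omitting this step if $\Delta=0$. Alternate between the vertices of $W$ and $w$ further pieces, ending with the $(\alpha,\beta)$-path. Then alternate between the other $y-j$ vertices of $Y$ and the other $y-j$ pieces, and finish with $Q$.
\end{proof}

\begin{theorem}\label{thm:hamilton}
Every colouring has a Hamilton path with at most two colour changes.
\end{theorem}

\begin{proof}
We use induction on $|V|$, and suppose that the statement fails. By Theorem~\ref{thm:structure}, the colouring is $4$-partite, with $a\ge b\ge c\ge d$ and $a\le b+c+d-2$. Lemma~\ref{lem:zigzag} cannot apply to any ordering.

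Take one end of each path in a partition of $X$ into $p(X,Z)$ paths of colour $\chi(X,Z)$. By minimality, these ends span no edge of that colour. So Proposition~\ref{prop:GG} gives:
\begin{equation}\label{eq:ends}
\text{$X$ contains a good path on $p(X,Z)$ vertices that avoids the colour $\chi(X,Z)$.}
\end{equation}

\textbf{Case 1:} $a+d\le b+c$.
Suppose that some $j$ satisfies the numerical conditions of Lemma~\ref{lem:zigzag} for an ordering, and take the least such $j$. Then $\Delta=0$ or $j=p(Z,Y)$. As the lemma does not apply, \eqref{eq:ends} gives $p(X,Z)<x-w-y+p(Z,Y)$.

The conditions hold for $(D,C,A,B)$ with $j=b$, and for $(D,A,B,C)$ with $j=c$. Hence
\[
p(C,B)<c-d-a+p(B,A)\qquad\text{and}\qquad p(A,C)<a-d-b+p(C,B).
\]
Since $p(B,A)\le b$, these imply $p(A,C)<c$. So the conditions also hold for $(D,B,C,A)$ with $j=c$, and $p(B,A)<b-d-c+p(A,C)$. The sum of the three inequalities is $0<-3d$, a contradiction.

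\textbf{Case 2:} $a+d>b+c$.
We use the following instances of Lemma~\ref{lem:zigzag}.
\[
\begin{array}{c|c|c|l|l}
\text{ordering}&(\alpha,\beta)&j&\Delta&\text{condition}\\\hline
(B,A,C,D)&(\rd,\bl)&d&\Delta_1=a-b-c+d&\\
(C,A,B,D)&(\bl,\rd)&d&\Delta_1&\\
(D,A,B,C)&(\gr,\rd)&c&\Delta_2=a-b+c-d&\\
(D,A,C,B)&(\gr,\bl)&c&a-d&p(B,C)\le c\\
(C,A,D,B)&(\bl,\gr)&d&a-c&p(B,D)\le d
\end{array}
\]
Let $h(\alpha,\beta)-1$ be the largest total number of edges of an $(\alpha,\beta)$-path and a disjoint path of colour $\alpha$ in $A$. The first three rows give
\begin{equation}\label{eq:h}
h(\rd,\bl)<\Delta_1,\qquad h(\bl,\rd)<\Delta_1,\qquad h(\gr,\rd)<\Delta_2.
\end{equation}
Note that $\Delta_1<2d$, $\Delta_2<2c$, $\Delta_1,\Delta_2\le a-d$ and $\Delta_1+\Delta_2=2a-2b$. We claim that
\begin{equation}\label{eq:claim}
a>2b,\qquad h(\gr,\bl)\ge a-d,\qquad h(\bl,\gr)\ge a-c.
\end{equation}

If $A$ is spanned by a tricolour path, then Lemma~\ref{lem:zip} and \eqref{eq:h} give a good blue--green path in $A$ with more than $2a-\Delta_1-\Delta_2=2b$ vertices. As $2b\ge a-d\ge a-c$, the claim follows.

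Otherwise, by induction, $A$ is spanned by an $(\alpha,\beta,\alpha)$-path with two changes. Let its shorter end segment have $s$ edges, and let $\gamma$ be the third colour. Then
\[
h(\alpha,\beta)\ge a-1,\qquad h(\beta,\alpha)\ge a-s,\qquad h(\alpha,\gamma)>2s.
\]
By \eqref{eq:h}, either $\beta$ is green or $(\alpha,\beta)=(\gr,\bl)$. In the first case $2s<\Delta_1<2d$, so $h(\gr,\alpha)>a-d$, and $\alpha$ is blue by \eqref{eq:h}. In the second case $2s<\Delta_2<2c$, so $h(\bl,\gr)>a-c$. In both cases the last two inequalities of \eqref{eq:claim} hold, and the path has only blue and green edges. Counting these edges gives $a+1\le h(\bl,\rd)+h(\gr,\rd)<2a-2b$. This proves \eqref{eq:claim}.

By Theorem~\ref{thm:structure} we have $p(B,A)\ge a-c-d+2$. So by \eqref{eq:ends} and \eqref{eq:claim}, $B$ contains a good blue--green path with more than $(b-c)+(b-d)$ edges. It includes a green path with $b-c$ edges or a blue path with $b-d$ edges. Thus $p(B,C)\le c$ or $p(B,D)\le d$, and one of the last two rows applies. This is a contradiction.
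\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:path}]
Theorem~\ref{thm:hamilton} settles $k\ge2$. For $k=1$, we show that every colouring of $K_N$ has a good path on at least $(2N+1)/3$ vertices. For $N=\lfloor3n/2\rfloor-1$ this number exceeds $n-1$, as required. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:zip}, we may assume that the colouring is $4$-partite with $N/2>a\ge b\ge c\ge d$.

Suppose that $N\le3a+1$. Alternate between $A$ and $B\cup C$, using the vertices of $B$ first. This gives a good path on $\min\{2a+1,\,2(b+c)+1,\,a+b+c\}$ vertices. Each term is at least $(2N+1)/3$, since $b+c\ge\frac23(N-a)>N/3$, $a+b+c\ge3N/4$ and $N\ge4$.

Now let $N\ge3a+2$, so that $d\ge2$. Any two classes together have more than $a$ vertices, and any three have more than $(2N+1)/3$. If $d=2$, then $a=b=c$ and $N=3a+2$. The edge in $D$ has colour $\chi(D,X)$ for some class $X$. Following it by a path that alternates between $X$ and another class gives a good path on $2a+2$ vertices, which suffices.

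For $d\ge3$ we average as in \cite{ABC}. In each class $Y$, fix a spanning path with at most two changes. Let $e(Y,X)$ be the number of its edges of colour $\chi(X,Y)$. These edges form at most two paths.

Given distinct classes $X,Y,Z$, keep $e=\min\{e(Y,X)+e(Z,X),\,y+z-x-1\}$ of the corresponding edges, so that they form at most four paths. With single vertices, they partition $Y\cup Z$ into at least $x+1\ge4$ pieces. Choose $x+1$ pieces that contain all the kept edges, and join them through the vertices of $X$, with the pieces in $Y$ first. The result is a good path on $2x+1+e$ vertices.

If this number equals $x+y+z$ for some choice, we are done. Otherwise, the twelve choices of $X$ and $\{Y,Z\}$ give paths with $6N+12+2(N-4)=8N+4$ vertices in total. One of them has at least $(2N+1)/3$ vertices.
\end{proof}

\section{Proof of the Upper Bounds for Cycles}\label{sec:cycles}

Closing the path from Theorem~\ref{thm:hamilton} gives $R_3^4(C_n)=n$. Since $R_3^3(C_n)\le R_3^2(C_n)$, it remains to bound $R_3^2(C_n)$, and to bound $R_3^3(C_n)$ for odd $n$. We show that a colouring without the desired cycle is close to an extremal one, and then find the cycle in every such colouring.

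A \emph{pattern} prescribes the relative sizes of at most four parts, and a colour for some pairs of parts, where a part may be paired with itself. A colouring of $K_r$ is \emph{$\eta$-close} to a pattern if, after permuting the colours, it has a vertex partition whose part sizes are within $\eta r$ of the prescribed ones and in which at most $\eta r^2$ edges have a wrong colour. We need three patterns. In each of them, the colour between parts $X\ne Y$ is $\chi(X,Y)$.
\begin{enumerate}
\item[I.] The parts $A,B,C$ have equal size. The colour is green inside $A$, blue inside $B$ and red inside $C$.
\item[II.] The parts $A,B,C,D$ have relative sizes $\frac13,\frac13,\frac16,\frac16$. The colour is blue inside $A$ and $B$, and red inside $C$ and $D$.
\item[III.] The parts $A,B,C,D$ have equal size, and no colour is prescribed inside them.
\end{enumerate}

A subgraph $H$ of an edge-coloured graph is \emph{$k$-admissible} if it is the union of $i\le k$ components that have different colours, have at least one edge each and pairwise share a vertex, and if either $i<k$ or $H$ is not bipartite.

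The next lemma is a version of \L uczak's method \cite{Lu}. The idea of passing to a complete reduced graph is due to Letzter \cite{Let}.

\begin{lemma}\label{lem:transfer}
Let $\gamma>0$, let $n$ be sufficiently large, and let $n\le N\le2n$. Let $k=2$, or let $k=3$ and $n$ be odd. Suppose that a colouring of $K_N$ has no $C_n$ with at most $k$ changes. Then there is a colouring of $K_r$, for some $r\ge1/\gamma$, such that
\begin{enumerate}
\item[(i)] every $k$-admissible subgraph $H$ of $K_r$ has $\nu(H)\le(n/N+\gamma)r$;
\item[(ii)] if $K_r$ is $\eta$-close to a pattern, then $K_N$ is $(\eta+\gamma)$-close to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1/n\ll\varepsilon\ll\rho\ll\xi\ll\gamma$. The regularity lemma gives $t\ge1/\varepsilon$ clusters of the same even size $L$, with $t$ bounded in terms of $\varepsilon$. They cover all but $2\varepsilon N$ vertices, and all but $\varepsilon t^2$ pairs of clusters are $\varepsilon$-regular in every colour.

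Colour the pairs of clusters independently at random, choosing each colour with probability equal to its density. Fix a partition of the clusters into at most four parts and a prescription of colours. The expected number of wrongly coloured pairs is $L^{-2}$ times the number of wrongly coloured edges between distinct clusters. There are $O(4^t)$ such choices. By Hoeffding's inequality, with probability at least $3/4$ all these numbers are within $\xi t^2$ of their expectations. By Markov's inequality, with probability at least $1/2$ at most $3\rho t^2$ pairs get a colour of density below $\rho$. Fix an outcome with both properties. Delete these sparse pairs and the irregular pairs, to obtain an edge-coloured graph $R$ with at most $4\rho t^2$ non-edges.

\textbf{Step 1:} \emph{every $k$-admissible $H\subset R$ has $\nu(H)\le(n/N+\xi)t$.}
Suppose that $H=H_1\cup\dots\cup H_i$ violates this. Consider closed walks made of one walk in each of $H_1,\dots,H_i$, in this order. If $i\le2$, there is one of even length. If $H$ is not bipartite, there is one of odd length. This is clear if some $H_j$ is not bipartite. Otherwise, if all these walks were even, the bipartitions of the $H_j$ could be chosen to agree on common vertices, and $H$ would be bipartite. So we can take a walk with the parity of $n$ if $i=k$, and an even walk if $i<k$.

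Split each cluster into two halves. The edges and odd cycles that attain $\nu(H)$ give $\nu(H)$ disjoint regular pairs of half-clusters, each lying over an edge of $H$. Lift the walk to the half-clusters and add detours of even length, so that it traverses each of these pairs in its colour. Its length is bounded in terms of $t$.

By regularity, some cycle in $K_N$ follows this walk with the same colours, and has the property that each of its vertices in one of the chosen pairs has typical degree in that pair. In each pair, apply Lemma~\ref{lem:pair} after removing the other vertices of the cycle, and replace one edge by a long path. Since $\nu(H)L\ge n+\xi N/2$, we can reach length $n$ if $i=k$, and length $2\lceil n/2\rceil$ if $i<k$. In the first case we have a forbidden cycle. In the second case the cycle contains a $P_n$ with at most $i-1$ changes, which closes to a forbidden cycle. This proves Step 1.

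\textbf{Step 2:} \emph{completing $R$.}
Call a component of $R$ \emph{large} if it has at least $\xi t$ vertices. In each colour, group the other components, including isolated vertices, into at most $1/\xi+1$ \emph{bags} of fewer than $2\xi t$ vertices. For every union $H$ of at most three large components, fix a minimum cover $f_H$, and fix a bipartition if there is one. The \emph{type} of a vertex records its large component or bag in each colour, all its values $f_H$, and its side in all these bipartitions. The number of types is bounded in terms of $\xi$.

Delete all vertices whose type occurs fewer than $4\sqrt\rho\,t$ times. This removes at most $\xi t$ vertices, and we let $r$ be the number that remain. Between any two remaining types, equal or not, there is an edge of $R$. Give each non-edge the colour of such an edge. This defines a colouring of $K_r$. It differs from the random colouring in at most $\xi t$ vertices and $4\rho t^2$ pairs, so (ii) holds.

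Let $H'$ be $k$-admissible in $K_r$. Each of its components lies within a bag or a large component of $R$ of the same colour. Let $H$ be the union of the large components that arise. If there are $k$ of them, then $H$ is not bipartite, as its fixed bipartition would also be one of $H'$. So $H$ is empty or $k$-admissible. Taking the value $2$ on the at most three bags that arise, and $f_H$ elsewhere, gives a cover of $H'$. Hence $\nu(H')\le\nu(H)+12\xi t$, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:stab}
For every $\eta>0$ there is $\gamma>0$ with the following property. If $r\ge1/\gamma$ and every $2$-admissible subgraph $H$ in a colouring of $K_r$ has $\nu(H)\le(2/3+\gamma)r$, then the colouring is $\eta$-close to Pattern I or Pattern II.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\gamma\to0$. We measure set sizes and values of $\nu$ in units of $r/3$. We pass to a subsequence along which each quantity below converges, and identify the quantity with its limit. Thus $|V|=3$, and $\nu(H)\le2$ for every $2$-admissible $H$.

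\textbf{Step 1:} \emph{every component has size at most $2$.}
Suppose that $K$ is a red component whose complement $X$ has size $x<1$. Let $U$ be the set of vertices of $K$ missed by a family of edges and odd cycles attaining $\nu(K)$. Then $U$ spans no red edge, and $|U|=3-x-\nu(K)>0$. Take half of $U$, within one side of $K$ if $K$ is bipartite. By Proposition~\ref{prop:GG}, it contains a blue or green path of size $|U|/4$. The union of $K$ and the component of this path is not bipartite, so $\nu(K)+|U|/4\le2$. Therefore $\nu(K)<2$.

Let $f$ be a minimum cover of $K$, and put $V_i=f^{-1}(i)$. Then $|V_1|+2|V_2|=\nu(K)$ and $|V_0|=|U|+|V_2|>0$. Let $V_1'$ be half of $V_1$, and put $F=X\cup V_0\cup V_1'$. We have $|F|=3-\nu(K)/2>2$. Every red edge in $F$ lies inside $X$ or inside $V_1'$, and both sets have size less than $1$.

After discarding at most one vertex, write $F=S\cup T\cup\{v\}$, where $v\in V_0$, $X\subset S$, $V_1'\subset T$, and $S,T$ have the same number of vertices. By Lemma~\ref{lem:flex}, $F$ contains a good blue--green path $Q$ of size greater than $2$. So $Q$ has a change $u$, and the union of the two components containing its segments is bipartite. This union contains all blue and green edges at $u$. Hence $u$ is joined in red to all other vertices at even distance from it along $Q$. These form a subset of $F$ of size greater than $1$, a contradiction.

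\textbf{Step 2:} \emph{inequalities for the classes.}
Apply Lemma~\ref{lem:comp}. In case (b), Step 1 gives $a=b=c=1$, and we let $D$ be the remaining set, of size $0$. In case (a), we order the classes so that $a\ge b\ge c\ge d$. By Step 1, any two classes have total size at most $2$, and hence at least $1$.

Let $\nu_{YX}$ be the value of $\nu$ for the graph of colour $\chi(X,Y)$ inside $Y$. Theorem~\ref{thm:CL} gives $\sum_X\nu_{YX}+\max_X\nu_{YX}\ge2y$. Hence
\begin{equation}\label{eq:CL}
\sum_{X\ne Y}\nu_{YX}\ge y.
\end{equation}
If $y>0$ and equality holds, then one term $\nu_{YX}$ equals $y$ and the others vanish. All but $o(r^2)$ edges inside $Y$ then have colour $\chi(X,Y)$, and we write $Y\to X$.

We have $a\le1$. Otherwise we are in case (a). Choose $Y$ with $\nu_{AY}>0$, and a third class $Z$. The two components containing $E(A,Y)$ and $E(A,Z)$ contain a triangle. Matching one unit of $A$ into $Y\cup Z$, and adding edges inside the rest of $A$, shows that their union has $\nu>2$, a contradiction.

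Next, let $X,Y,Z$ be distinct classes, taken from $A,B,C$ in case (b). Then
\begin{equation}\label{eq:key}
2x+\nu_{YX}+\nu_{ZX}\le2\qquad\text{whenever the fourth class has size less than $1$.}
\end{equation}
This is clear if $\nu_{YX}=\nu_{ZX}=0$. Otherwise the union $H$ of the components containing $E(X,Y)$ and $E(X,Z)$ has a triangle. Cover a set of size $\min\{\nu_{YX}+\nu_{ZX},\,y+z-x\}$ using edges of $H$ inside $Y$ and $Z$, and match $X$ into the rest of $Y\cup Z$. This gives $2\ge\nu(H)\ge\min\{2x+\nu_{YX}+\nu_{ZX},\,x+y+z\}$. As $x+y+z>2$, we obtain \eqref{eq:key}.

\textbf{Step 3:} \emph{solving the inequalities.}
If $c=1$, then \eqref{eq:key} gives $\nu_{YX}=0$ for all distinct $X,Y\in\{A,B,C\}$. This is Pattern I, contrary to the choice of the sequence. So $c<1$ and $d>0$.

Suppose that $b=1$, so that $c+d=1$. By \eqref{eq:key}, $\nu_{YA}=\nu_{YB}=0$ for all $Y$. Thus almost all edges inside $C$ and $D$ are red. Also by \eqref{eq:key},
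\[
\nu_{AC}+\nu_{BC}\le2d\qquad\text{and}\qquad\nu_{AD}+\nu_{BD}\le2c.
\]
The right-hand sides sum to $a+b$. So equality holds in both, and in \eqref{eq:CL} for $A$ and $B$. All four terms therefore lie in $\{0,1\}$, which forces $c=d=1/2$. One of $A,B$ has its arrow to $C$ and the other to $D$. This is Pattern II, again a contradiction.

Finally, suppose that $b<1$. Then \eqref{eq:key} holds whenever $A\in\{X,Y,Z\}$. Add the three inequalities with $X=A$, and twice each of the six with $A\in\{Y,Z\}$. This gives
\[
24-2a+4\sum_{X}\nu_{AX}+2\sum_{Y\ne A}\sum_X\nu_{YX}\le30.
\]
By \eqref{eq:CL}, the left-hand side is at least $24-2a+4a+2(3-a)=30$. So all the inequalities used are equalities. In particular, each class has exactly one arrow, and for each $X$ the value $\nu_{YX}$ is the same for all $Y\notin\{A,X\}$.

If one of $B,C,D$ has its arrow to $A$, then all three do, and $2a+b+c=2$. This is impossible, since $2a+b+c\ge3$. So $B\to X$, where $\{X,Z\}=\{C,D\}$, and hence $Z\to X$. But $X\to B$ would imply $Z\to B$, and $X\to Z$ would imply $B\to Z$. This contradiction completes the proof.
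\end{proof}

\begin{lemma}\label{lem:extremal}
There is $\eta>0$ such that the following holds for large $n$, with $m=\lceil n/2\rceil$. Every colouring of $K_{3m-1}$ that is $\eta$-close to Pattern I or Pattern II contains a good $C_n$.
\end{lemma}

\begin{proof}
Let $\delta=10^{-4}$ and $\eta\ll\delta$, and suppose that there is no good $C_n$. Remove from each part the vertices incident with more than $\delta m$ wrongly coloured edges. We call these vertices \emph{exceptional}, and there are at most $\delta m$ of them. From now on $A,B,C,D$ denote the remaining sets, the \emph{cores}. The size of each core is within $\delta m$ of $m$ or $m/2$, as the pattern prescribes.

A vertex \emph{sees} a core $X$ in colour $\alpha$ if it sends at least $m/10$ edges of colour $\alpha$ to $X$. Every vertex sees every core in some colour. A core vertex does so only in the prescribed colour.

A \emph{plan} is an edge-coloured cycle whose vertices are distinct exceptional vertices and placeholders for cores, subject to the following rules.
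\begin{itemize}
\item A core $X$ has at most $|X|$ placeholders, and no placeholder has two exceptional neighbours.
\item An edge between two placeholders has the prescribed colour, and an edge between two exceptional vertices has its true colour.
\item An edge between an exceptional vertex $v$ and a placeholder for $X$ has a colour in which $v$ sees $X$.
\end{itemize}

Every plan is realised by a cycle. To see this, fill the placeholders with distinct vertices of their cores so that as few edges as possible differ from the plan. Suppose that a vertex $u\in X$ lies on such an edge. At least $m/10-\delta m-2$ vertices $u'\in X$ are joined in the planned colours to both neighbours of $u$. At most $4\delta m+3$ of them lie on the cycle next to $u$, next to an exceptional vertex, or next to a core vertex that is wrongly joined to $u$. Exchanging $u$ with any other choice of $u'$ reduces the number of differing edges, a contradiction.

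It therefore suffices to find a good plan of length $n$. Unless stated otherwise, exceptional vertices are placed at distance at least $3$ from each other and from the changes. There is ample room for this. We refer to placeholders simply as vertices of their cores.

\textbf{Case 1:} \emph{Pattern I.}
For $\{X,Y,Z\}=\{A,B,C\}$, write $\chi(X)=\chi(Y,Z)$ for the colour prescribed inside $X$. In this colour, both $X$ and $Y\cup Z$ are connected, and they contain cycles of length at least $0.9m$ and $1.9m$, respectively. There is no monochromatic $P_n$, so
\begin{equation}\label{eq:sep}
\text{$X$ and $Y\cup Z$ lie in different components of colour $\chi(X)$.}
\end{equation}

Let $X^*$ be the set of vertices that see $Y$ in $\chi(X,Y)$ or see $Z$ in $\chi(X,Z)$. It consists of $X$ and some exceptional vertices. A vertex outside $Y^*\cup Z^*$ sees $X$ only in $\chi(X)$.

Call $v\in X^*$ \emph{pure} if it sees $X$ only in $\chi(X)$. A pure vertex sees $Y$ only in $\chi(X,Y)$ and $Z$ only in $\chi(X,Z)$, and so lies in neither $Y^*$ nor $Z^*$. Indeed, by \eqref{eq:sep} it sees neither $Y$ nor $Z$ in $\chi(X)$. Say that it sees $Y$ in $\chi(X,Y)=\chi(Z)$. By \eqref{eq:sep} it does not see $Z$ in $\chi(Z)$, so it sees $Z$ only in $\chi(X,Z)=\chi(Y)$. By \eqref{eq:sep} again, it does not see $Y$ in $\chi(Y)$.

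We claim that
\begin{equation}\label{eq:big}
\text{if $|X^*|\ge m$, then $n=2m-1$ and all vertices of $X^*$ are pure.}
\end{equation}
Take $m$ vertices of $X^*$, including all its exceptional vertices. Let them alternate with $Y$ along one half of a cycle and with $Z$ along the other half, placing each exceptional vertex in a half that suits it. This is a good plan of length $2m$, so $n$ is odd. Suppose that $v\in X^*$ is not pure, and say that it sees $Y$ in $\chi(X,Y)$. Place $v$ at a change and delete its neighbour in $Z$. Join $v$ to the next vertex of $X$ by an edge of colour $\chi(X,Y)$ or $\chi(X,Z)$. This is a good plan of length $2m-1$, which proves \eqref{eq:big}.

By symmetry, assume that $|A^*|\ge|B^*|\ge|C^*|$. Then $|C^*|\le m-1$, as otherwise \eqref{eq:big} would give three disjoint sets of size at least $m$. Put $W=V\setminus(A^*\cup B^*\cup C^*)$. Let $T\subset A^*\cap B^*$ be the set of vertices outside $C^*$ that see both $A$ and $B$ in red. Every vertex outside $C^*\cup T$ sees $A$ in green or $B$ in blue.

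Suppose first that $|W|\ge|T|+2$. Each vertex of $W$ sees $A$ in green, $B$ in blue and $C$ in red. By \eqref{eq:sep}, a vertex $v\in T$ has no red edge to $W$, and it sees $C$ in blue or green. By \eqref{eq:sep} again, it has no edge of that colour to $W$. So the edges from $v$ to $W$ are all green or all blue. Partition $T=T_{\gr}\cup T_{\bl}$ accordingly, and fix distinct $u_1,u_2\in W$.

Start a green path at $u_1$. Alternate between $T_{\gr}$ and new vertices of $W$, ending in $W$, and then run through all of $A$ to $u_2$. Return in blue in the same way, using $T_{\bl}$ and $B$. Insert each remaining exceptional vertex outside $C^*$ between two vertices of $A$ in green, or between two vertices of $B$ in blue. This good plan has length $|V\setminus C^*|\ge2m$. Deleting at most $3\delta m+1$ core vertices brings the length to $n$, a contradiction.

So $|W|<|T|+2$. If $|A^*|\le m-1$, then $|W|\ge3m-1-3(m-1)+|T|=|T|+2$. Hence $|A^*|\ge m$. By \eqref{eq:big}, we have $n=2m-1$ and $T=\emptyset$, and thus $|W|\le1$. The vertices of $B'=B^*\setminus(A^*\cup C^*)$ are pure, and $|A^*|+|B'|=|V|-|C^*|-|W|\ge n$.

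Put $\ell=\min\{|B'|,m-1\}$, so that $\ell+1\le n-\ell\le|A^*|$. Take a red path with both ends in $A$ that alternates between $\ell+1$ vertices of $A^*$ and $\ell$ vertices of $B'$, and that contains all exceptional vertices of these two sets. Close it by a green path through $n-2\ell-1$ further vertices of $A$. This is a good plan of length $n$, a contradiction.

\textbf{Case 2:} \emph{Pattern II.}
Let $B^*$ be the set of vertices that see $A$ in red. It consists of $B$ and some exceptional vertices. Suppose that $|B^*|\ge m$. Let $m$ vertices of $B^*$ alternate with $A$ in red along three quarters of a cycle, and with $D$ in blue along the rest, placing all exceptional vertices of $B^*$ in the red segment. This good plan has length $2m$. Bypassing one vertex of $D$ by a blue edge inside $B$ gives length $2m-1$. Hence $|B^*|\le m-1$.

Suppose that some vertex $v$ sees both $A$ and $C$ in green. Take a green path of the form $A,D,A,\dots,A,v,C,B,C,\dots,C$ with about $0.4m$ vertices from each core. Its ends can be joined by a blue path through about $0.4m$ further vertices of $A$, and we can make the total length exactly $n$. So there is no such $v$.

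Consequently, every exceptional vertex outside $B^*$ sees $A$ in blue, or sees $C$ in blue or red. Take a blue path through all of $A$ with both ends in $C$, and close it by a red path through the rest of $C\cup D$. We insert the exceptional vertices $v\notin B^*$ as follows. If $v$ sees $A$ in blue, put it between two vertices of $A$. If it sees $C$ in red, put it between two vertices of $C$ on the red path. If it sees $C$ in blue, take two vertices of $C$ from the red path and insert the sequence $C,v,C$ between two vertices of $A$. This good plan has length $|V\setminus B^*|\ge2m$, and deleting at most $3\delta m+1$ core vertices brings the length to $n$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cycle}]
Suppose that a colouring of $K_N$ with $N=3\lceil n/2\rceil-1$ has no good $C_n$. Since $n/N\to2/3$, Lemmas~\ref{lem:transfer} and~\ref{lem:stab} show that, for large $n$, it is as close as we wish to Pattern I or Pattern II. This contradicts Lemma~\ref{lem:extremal}.

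Now let $n$ be odd and $N=\lfloor(4n-1)/3\rfloor$, and suppose that a colouring of $K_N$ has no $C_n$ with at most three changes. For small $\gamma$, Lemma~\ref{lem:transfer} gives a colouring of $K_r$ in which all $3$-admissible subgraphs have $\nu\le(3/4+2\gamma)r$.

This colouring has no spanning spider or pinwheel. Indeed, the components containing its edges would pairwise intersect, and their union would have $\nu\ge r-3$. The union would also contain a triangle, since in the case of a spider it contains all edges at the centre and some other edge.

By Theorem~\ref{thm:structure} and Lemma~\ref{lem:zip}, the colouring of $K_r$ is $4$-partite with $r/2>a\ge b\ge c\ge d$. If $a>b+c$, then $a>2r/5$. The union of the three components containing $A$ then has a triangle and has $\nu\ge2a>4r/5$, which is impossible. So $a\le b+c$. The components containing $E(A,B)$, $E(A,C)$ and $E(B,C)$ form a $3$-admissible subgraph with $\nu\ge r-d-1$. Hence $d\ge(1/4-3\gamma)r$, and the colouring of $K_N$ is $O(\gamma)$-close to Pattern III.

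A balanced bipartite graph whose minimum degree exceeds half the size of a side is Hamiltonian \cite{MM}. So, after discarding the few vertices with many wrongly coloured edges, we find in each colour of $K_N$ two disjoint cycles of length at least $0.49N$. They lie in different components, as there is no monochromatic $P_n$. Thus every component has at most $0.51N$ vertices. By Lemma~\ref{lem:comp}, the colouring of $K_N$ is itself $4$-partite.

Any two of its classes have at most $0.51N$ vertices together, so each class has fewer than $n/2$ vertices. The three largest classes $A,B,C$ have at least $\lceil3N/4\rceil\ge n$ vertices together. Choose subsets of them with sizes $a'+b'+c'=n$. These subsets are spanned by a cycle with three segments, which alternate between $A$ and $B$, between $B$ and $C$, and between $C$ and $A$, and which have $n+1-2c'$, $n+1-2a'$ and $n+1-2b'$ vertices, respectively. This $C_n$ has three changes, a contradiction.
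\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:path} holds for every $n$, but we have proved the formulas for $R_3^2(C_n)$ and $R_3^3(C_n)$ only for large $n$. The threshold comes from the regularity lemma. The lower bounds hold for all $n\ge3$.

\begin{problem}
Do the formulas for $R_3^2(C_n)$ and $R_3^3(C_n)$ in Theorem~\ref{thm:cycle} hold for every $n\ge3$?
\end{problem}

It was also conjectured in \cite{ABC} that $R_q^q(C_n)=n$. The constructions of Section~\ref{sec:lower} show that this fails for $q=3$, where four changes are both necessary and sufficient for a Hamilton cycle. For Hamilton paths, the corresponding number is $1$ for two colours and $2$ for three colours. For four colours it is at least $4$, by \cite{LiuWu}.

\begin{problem}
Determine the least $k$ such that $R_4^k(P_n)=n$ for all $n$.
\end{problem}

\end{document}
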